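\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\Reff}{R_\mathrm{eff}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\ET}{\mathrm{ET}}
\newcommand{\EHT}{\mathrm{EHT}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\dmin}{d_{\min}}
\newcommand{\dmax}{d_{\max}}

\title{Sampling harmonic measure by a quantum walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

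\begin{document}

\begin{abstract} We show that on any finite network a quantum walk can sample the point at which the random walk first enters a given set in $O(\sqrt{H}\log H)$ steps, up to any fixed error, where $H$ bounds the commute times to the set. We also show that the largest electric hitting time of a simple graph on $n$ vertices is of order $\sqrt{n\log n}$, and of order $\sqrt{n}$ among regular graphs.
\end{abstract}

\maketitle

\section{Introduction}

A {\bf network} is a finite, simple, connected graph on a vertex set $V$ with positive edge weights $c(x,y)$. Fix a non-empty set $M\subsetneq V$ of {\bf sinks}. The {\bf harmonic measure} from a vertex $o$, also called the arrival distribution, is the law of the first sink visited by the random walk started at $o$. Running the walk produces a sample of it in expected time $\HT_o$, the {\bf hitting time} of $M$. This is at most the {\bf commute time}
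$$ \CT_o = \Reff(o\lr M)\sum_{x,y\in V}c(x,y) \, ,$$
where $\Reff$ denotes effective resistance. This paper concerns the number of steps that a \emph{quantum} walk needs for the same task; the model is recalled in Section~\ref{sec:model}.

\begin{thm}\label{thm:main} There is a quantum algorithm with the following property. On any network and for any set of sinks, given a vertex $o$, an error $\e\in(0,1)$ and a number $H\geq \max_x \CT_x$, it makes $O(\e^{-2}\sqrt{H}\log H)$ steps and outputs a vertex whose law is within total variation distance $\e$ of the harmonic measure from $o$.
\end{thm}

One may always take $H$ to be twice the maximal hitting time between two vertices, or, in an unweighted graph, twice the number of edges times the diameter. The dependence on $H$ is optimal up to the logarithm. Indeed, on the complete graph with $n$ vertices and one unknown sink all commute times are below $2n$, and finding the sink takes $\Omega(\sqrt n)$ quantum steps \cite{BBBV} and $\Omega(n)$ classical ones. Thus, in terms of $H$, the worst case complexity of the problem is $\Theta(H)$ classically and $H^{1/2+o(1)}$ quantumly. \\

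The easier task of finding \emph{some} sink is the subject of quantum walk search \cite{Szegedy,AGJK}. Belovs \cite{Belovs} showed that the presence of a sink can be detected in $O(\sqrt{\CT_o})$ steps. Piddock \cite{Piddock} and Apers, Gily\'en and Jeffery \cite{AGJ} showed that one can be found in $\widetilde O(\sqrt{\CT_o})$ steps. These algorithms give no control over which sink is returned, while applications such as the Dirichlet problem and semi-supervised learning \cite{ZGL} need the correct law.

The problem of sampling harmonic measure by a quantum walk was raised by Apers and Piddock \cite{AP}, see in particular their Section 9.1. They introduced a Markov chain, the \emph{elfs process}, which is absorbed in $M$ according to harmonic measure after an expected number of moves denoted $\EHT_o$, and they obtained a quadratic speedup on trees. Apers, Roland and Zhang \cite{ARZ} recently proved a conjecture of \cite{AP} by simulating this process in $\widetilde O(\sqrt{\EHT_o\HT_o})$ steps, given upper bounds on both quantities. They deduced a bound of $O(\e^{-2}\sqrt n)$ on expanders with $n$ vertices, which is the conclusion of Theorem~\ref{thm:main} for these graphs, without the logarithm. On a general network the estimate $\EHT_o\leq 2\HT_o$ of \cite{AP} yields no speedup. We remark that no bound on $\EHT_o$ can turn the result of \cite{ARZ} into Theorem~\ref{thm:main}, since $\sqrt{\EHT_o\HT_o}$ can be of order $H^{3/4}$, see Section~\ref{sec:start}. \\

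Below we specify the model of computation (Section~\ref{sec:model}), define the elfs process and state a sharp bound on $\EHT_o$ (Section~\ref{sec:elfs}), give two results in terms of $\HT_o$ (Section~\ref{sec:extensions}) and collect our notation (Section~\ref{sec:notation}).

\subsection{Quantum walks}\label{sec:model}

Put $c(x,y)=0$ when $x,y$ are not adjacent, and $\pi(x)=\sum_y c(x,y)$. For each vertex $x$ consider the unit vector
$$ \psi_x = \sum_{y}\sqrt{c(x,y)/\pi(x)}\;\ket{x,y} \in \C^{V\times V} \, .$$
The algorithm knows the set $V$ and accesses the input through two oracles. The first is a unitary $P$ on $\C^{V\times V}$ which leaves the first coordinate unchanged and maps $\ket{x,x}$ to $\psi_x$. The second receives a vertex and flips a qubit if this vertex is a sink. A {\bf step} is one controlled use of an oracle or its inverse. Operations which do not depend on the network or on $M$ are not counted.

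\subsection{The elfs process}\label{sec:elfs}

The electric flow sampling process, or {\bf elfs process}, is the following Markov chain $\{Y_i\}_{i\geq 0}$ on $V$. When the chain is at $s\notin M$, we send a unit electric current from $s$ to $M$, draw an edge with probability proportional to the energy dissipated on it, and move to a uniformly chosen endpoint of this edge. Sinks are absorbing. We write $\zeta$ for the first time the chain is in $M$. The {\bf electric hitting time} is $\EHT_o=\E_o\zeta$.

It is shown in \cite{AP} that $\EHT_o=O(\log n)$ on unweighted trees with $n$ vertices, and that $\EHT_o$ is of order $\sqrt n$ on the complete graph with $\lfloor\sqrt n\rfloor$ sinks. Our second theorem determines the worst case.

\begin{thm}\label{thm:eht} There is a constant $C<\infty$ such that the following holds.
\begin{enumerate}
\item In any simple, connected, unweighted graph on $n$ vertices with minimal degree $\dmin$ and maximal degree $\dmax$, for any $M$ and $o$,
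$$ \EHT_o \leq C\sqrt{n\log(2\dmax/\dmin)} \, .$$
\item For any $n\geq 8$ and $\kappa\in[4,n]$ there is such a graph with $\dmax/\dmin\leq\kappa$, and a choice of $M$ and $o$, for which $\EHT_o\geq C^{-1}\sqrt{n\log\kappa}$.
\end{enumerate}
\end{thm}

Hence the complete graph is extremal among regular graphs up to a constant factor, but the maximum over all simple graphs is of the larger order $\sqrt{n\log n}$.

Theorem~\ref{thm:main} and the upper bound above rest on one estimate, Lemma~\ref{lem:decay}. It implies that after $N$ moves of the elfs process the remaining hitting time of the random walk is $O(H/N)$ in expectation, on any network. Late moves therefore replace only short pieces of the random walk, and our algorithm allots about $\sqrt H/N$ steps to the $N$-th move.

\subsection{Extensions}\label{sec:extensions}

It is asked in \cite{AP,ARZ} whether quantum walks speed up the hitting time $\HT_o$ from a single vertex, as they do on trees. We do not answer this in general, but we obtain two new cases. The first is a polynomial speedup on every simple graph for which $\HT_o$ is polynomially larger than $\sqrt n$.

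\begin{cor}\label{cor:simple} On any unweighted network with $n$ vertices, given $h\geq\HT_o$, the harmonic measure from $o$ can be sampled with error $\e$ in $O\big(\e^{-2}n^{1/4}(\log n)^{5/4}\sqrt h\big)$ steps.
\end{cor}

The second concerns lattice domains of arbitrary shape. In the plane the speedup is quadratic.

\begin{cor}\label{cor:lattice} Fix $\e\in(0,1)$. Let $U$ be a finite subset of $\Z^d$ given by a membership oracle, let $o\in U$, and let $h\geq 2$ be a given bound on the expected time at which the simple random walk from $o$ exits $U$. Then the exit point can be sampled with error $\e$ in $O\big(\sqrt h(\log h)^{3/2}\big)$ steps when $d=2$, and in $O\big(h^{3/4}\log h\big)$ steps when $d=3$.
\end{cor}

\subsection{Notation}\label{sec:notation}
\begin{itemize}
\item We put $U=V\setminus M$ and assume that $o\in U$, the other case being trivial.
\item For $f:V\to\mathbb R$ we put $\Delta f(x)=\sum_y c(x,y)(f(y)-f(x))$.
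\item The expectation for the elfs process with $Y_0=s$ is denoted $\E_s$.
\item Constants in the $O$-notation are absolute, except in Corollary~\ref{cor:lattice} where they depend on $\e$. The notation $\widetilde O$ also hides logarithmic factors.
\end{itemize}

\section{Preliminaries}

\subsection{Random walks and electric networks} The standard facts quoted here can be found in \cite[Chapters 2 and 4]{LP}.

\subsubsection{The Green function} For $s\in U$ let $g(s,\cdot)$ be the unique function which vanishes on $M$ and satisfies $\Delta g(s,\cdot)=-{\bf 1}_{\{s\}}$ on $U$. It is the voltage of the unit current from $s$ to $M$. For $s\in M$ put $g(s,\cdot)=0$. The function $g$ is symmetric, and we abbreviate
$$ R_s=g(s,s)=\Reff(s\lr M) \, .$$
The expected number of visits to $x$ by the random walk from $s$ before it hits $M$ is $\pi(x)g(s,x)$. For $s,x\in U$ we have
\begin{equation}\label{eq:basic} 0\leq g(s,x)\leq\min(R_s,R_x)\, ,\qquad \pi(x)R_x\geq 1\, ,\qquad \HT_s=\sum_{y}\pi(y)g(s,y) \, .\end{equation}

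The {\bf energy} of $f:V\to\mathbb R$ is $\frac12\sum_{x,y}c(x,y)(f(x)-f(y))^2=-\sum_x f(x)\Delta f(x)$. Thus $g(s,\cdot)$ has energy $R_s$. For $x,y\in U$ the function $f=g(x,\cdot)-g(y,\cdot)$ has energy $f(x)-f(y)=R_x+R_y-2g(x,y)$. By Dirichlet's principle $(f(x)-f(y))^2$ is at most $\Reff(x\lr y)$ times the energy of $f$, so this energy is at most $\Reff(x\lr y)$. As $g(x,y)\leq R_y$, it follows that
\begin{equation}\label{eq:lip} g(x,y)\geq R_x-\Reff(x\lr y) \, .\end{equation}

\subsubsection{Foster's Theorem} Effective resistance is a metric on $V$. In an unweighted network on $n$ vertices with edge set $E$, Foster's Theorem \cite{Foster} states that
\begin{equation}\label{eq:foster} \sum_{\{x,y\}\in E}\Reff(x\lr y)=n-1 \, .\end{equation}
In the same setting any two distinct vertices satisfy
\begin{equation}\label{eq:nw} \Reff(x\lr y)\geq \frac{1}{\deg(x)+1}+\frac{1}{\deg(y)+1} \, ,\end{equation}
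see \cite[Section 2.1.1]{NP} for a derivation from the Nash-Williams inequality.

\subsection{One move of the elfs process} For $s\in U$ the {\bf flow state} is the unit vector $\varphi_s\in\C^{V\times V}$ with entries
$$ \varphi_s(x,y)=\sqrt{\frac{c(x,y)}{2R_s}}\,\big(g(s,x)-g(s,y)\big) \, .$$
From $s$ the elfs process draws an ordered pair $(x,y)$ with probability $\varphi_s(x,y)^2$ and moves to $x$. The following identity is \cite[Lemma 1]{AP}; we include its short proof.

\begin{lemma}\label{lem:onestep} For any $s\in U$ and $f:V\to\mathbb R$,
$$ \E_s f(Y_1)=f(s)+\frac{1}{2R_s}\sum_{x\in U}g(s,x)^2\Delta f(x) \, .$$
\end{lemma}
\begin{proof} Put $v=g(s,\cdot)$. For every $x\in V$,
$$ \sum_y c(x,y)(v(y)-v(x))^2=\Delta(v^2)(x)-2v(x)\Delta v(x)=\Delta(v^2)(x)+2R_s{\bf 1}_{\{x=s\}} \, .$$
The left hand side is $2R_s\Prob_s(Y_1=x)$. Multiply by $f(x)$, sum over $x$ and use that $\Delta$ is symmetric.
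\end{proof}

Taking $f=g(\cdot,x)$ with $x\in U$ gives
\begin{equation}\label{eq:drift} \E_s\, g(Y_1,x)=g(s,x)-\frac{g(s,x)^2}{2R_s} \, .\end{equation}
So $g(Y_i,x)$ is a bounded non-negative supermartingale, and summing its expected decrements yields
\begin{equation}\label{eq:sumrule} \E_s\sum_{i<\zeta}\frac{g(Y_i,x)^2}{2R_{Y_i}}\leq g(s,x) \, .\end{equation}

We need three consequences, all known from \cite{AP}. First, each visit to $x$ contributes $R_x/2\geq 1/(2\pi(x))$ to the sum in \eqref{eq:sumrule}. Hence $x$ is visited at most $2\pi(x)g(s,x)$ times in expectation, and
\begin{equation}\label{eq:ehtht} \EHT_s\leq 2\HT_s \, .\end{equation}
Second, $\zeta$ is therefore finite, and by Lemma~\ref{lem:onestep} the process $f(Y_i)$ is a martingale whenever $\Delta f=0$ on $U$. Taking $f(x)$ to be the harmonic measure from $x$ of a given sink shows that \emph{the law of $Y_\zeta$ is the harmonic measure from $Y_0$}. Third, define the {\bf escape time} of $s\in U$ by $\ET_s=R_s^{-1}\sum_x\pi(x)g(s,x)^2$. Multiplying \eqref{eq:sumrule} by $\pi(x)$ and summing over $x$ we obtain
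\begin{equation}\label{eq:etsum} \E_s\sum_{i<\zeta}\ET_{Y_i}\leq 2\HT_s \, .\end{equation}

\section{Decay of the Green function}\label{sec:decay}

The drift in \eqref{eq:drift} is quadratic in $g$. As with the survival probability of a critical branching process, this forces decay at rate $1/N$.

\begin{lemma}\label{lem:decay} Let $S\subset U$ and $r>0$ satisfy $R_s\leq r$ for all $s\in S$. Let $Z_0,Z_1,\ldots$ be the positions of the elfs process at its successive visits to $S$, with $Z_N=Y_\zeta$ if there are at most $N$ such visits. Then for any $x\in U$ and $N\geq 0$,
$$ \E_o\, g(Z_N,x)\leq\frac{2r}{N+2} \, .$$
\end{lemma}
\begin{proof} Condition on the process up to the time at which $Z_N$ is observed. If $Z_N\in S$, apply \eqref{eq:drift} to the next move, and then the optional stopping theorem up to the time at which $Z_{N+1}$ is observed. This bounds the conditional expectation of $g(Z_{N+1},x)$ by
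$$ g(Z_N,x)-\frac{g(Z_N,x)^2}{2r} \, .$$
If $Z_N\in M$ the same bound holds, since both sides vanish. By Jensen's inequality the numbers $u_N=\E_o\, g(Z_N,x)$ satisfy $u_{N+1}\leq u_N\big(1-\frac{u_N}{2r}\big)$. Thus, as long as $u_{N+1}>0$,
$$ \frac{1}{u_{N+1}}\geq\frac{1}{u_N}+\frac{1}{2r} \, .$$
By \eqref{eq:basic} we have $u_0\leq r$, and the lemma follows by induction.
\end{proof}

\begin{cor}\label{cor:decay} If $H\geq\max_x\CT_x$, then $\E_o\HT_{Y_N}\leq 2H/(N+2)$ for all $N\geq 0$, and $\EHT_o\leq 4\sqrt H$.
\end{cor}
\begin{proof} Apply Lemma~\ref{lem:decay} with $S=U$ and $r=\max_x R_x$, so that $Z_N=Y_N$. Multiplying by $\pi(x)$ and summing over $x$ gives the first assertion. By the Markov property and \eqref{eq:ehtht},
$$ \EHT_o\leq N+\E_o\EHT_{Y_N}\leq N+\frac{4H}{N+2} \, ,$$
and we take $N=\lfloor 2\sqrt H\rfloor$.
\end{proof}

For Theorem~\ref{thm:eht} we will use Lemma~\ref{lem:decay} separately at each scale of resistance.

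\begin{cor}\label{cor:visits} Let $S\subset U$ and $r>0$ satisfy $r/2<R_s\leq r$ for all $s\in S$. If $S$ can be partitioned into $m$ sets of diameter at most $r/4$ in the resistance metric, then the expected number of visits of the elfs process to $S$ is at most $16\sqrt m$.
\end{cor}
\begin{proof} Let $S'$ be one of the parts and fix $x\in S'$. By \eqref{eq:lip} we have $g(y,x)\geq r/4$ for all $y\in S'$, so each visit to $S'$ contributes at least $r/32$ to the sum in \eqref{eq:sumrule}. Hence the process started at any vertex $s$ visits $S'$ at most $32g(s,x)/r$ times in expectation. We use this at $s=Z_N$. By the strong Markov property and Lemma~\ref{lem:decay}, the expected number of visits to $S'$ that are not among the first $N$ visits to $S$ is at most $64/(N+2)$. The expected number of visits to $S$ is therefore at most $N+64m/(N+2)$, and we take $N=\lfloor 8\sqrt m\rfloor$.
\end{proof}

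\section{Simulating the elfs process}\label{sec:simulation}

The aim of this section is the following simulation result, in which each move has its own parameter $\gamma_i$.

\begin{prop}\label{prop:simulation} Suppose we are given $o$, $\e\in(0,1)$, positive numbers $\gamma_0,\gamma_1,\ldots$, an integer $L$ such that $\pi(x)R_x<2^L$ for all $x\in U$, and a number
\begin{equation}\label{eq:Lambda} \Lambda\geq\E_o\sum_{i<\zeta}\Big(2L+\gamma_i\ET_{Y_i}+\frac{1}{\gamma_i}\Big) \, .\end{equation}
Then a quantum algorithm making $O(\Lambda/\e^2)$ steps samples the harmonic measure from $o$ with total variation error at most $\e$.
\end{prop}

The proof uses the \emph{transducers} of Belovs, Jeffery and Yolcu \cite{BJY}. These are unitaries which perform a task exactly in the presence of an auxiliary vector, the catalyst, and return this vector unchanged. The idea of implementing each move of the elfs process by an exact transducer, and incurring an error only once after composing them, is due to \cite{ARZ}. Our transducer for one move differs from theirs, which is based on amplitude amplification. It imitates a source driving a network of resistors: each edge diverts to an output register the energy that the current dissipates on it. We give all the details.

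\subsection{One attempt} Let $\cE$ and $\cE'$ be two copies of $\C^{V\times V}$ and put $\cK=\C\oplus\cE\oplus\cE'$. We write elements of $\cK$ as triples, denote $(1,0,0)$ by $\ket{\mathrm{in}}$, and regard the vectors $\psi_x$ as elements of $\cE$. We define two unitaries on $\cK$.

For $s\in V$ and $\eta>0$ let $\Pi$ be the orthogonal projection of $\C\oplus\cE$ onto the span of the vectors
$$ \psi_x+\sqrt\eta\,{\bf 1}_{\{x=s\}}\ket{\mathrm{in}} \, ,\qquad x\in U \, .$$
Thus $\ket{\mathrm{in}}$ plays the role of an extra edge at the source, as in \cite{Belovs}. Let $A_{s,\eta}$ act as $2\Pi-I$ on $\C\oplus\cE$ and as the identity on $\cE'$. It can be applied in four steps. Indeed, conjugating it by $P$ replaces each $\psi_x$ by $\ket{x,x}$. On $\C\oplus\cE$ the resulting operator is block diagonal, with one block for each value $x$ of the first coordinate, where $\ket{\mathrm{in}}$ is assigned to the block of $s$. The block of $x$ depends on the input only through the bit ${\bf 1}_{\{x\in M\}}$, which we compute and then erase.

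For $a\in\C^{V\times V}$ let $a^{\pm}(x,y)=\frac12(a(x,y)\pm a(y,x))$ be its symmetric and antisymmetric parts. For $\gamma>0$ put
$$ B_\gamma(t,a,w)=\Big(t,\;\; a^++\frac{\gamma-1}{\gamma+1}\,a^--\frac{2\sqrt\gamma}{\gamma+1}\,w^-,\;\; w^++\frac{2\sqrt\gamma}{\gamma+1}\,a^-+\frac{\gamma-1}{\gamma+1}\,w^-\Big) \, .$$
This map rotates the pair of antisymmetric parts and fixes the rest, so it is unitary. It does not depend on the input.

\begin{lemma}\label{lem:attempt} Let $s\in U$ and $\gamma,\eta>0$. Put $\rho=2\gamma\eta\,\pi(s)R_s$ and $\alpha=4\rho/(1+\rho)^2$. Then there exists $a\in\cE$ such that
$$ B_\gamma A_{s,\eta}(1,a,0)=\Big(\frac{\rho-1}{\rho+1},\;a,\;\sqrt\alpha\,\varphi_s\Big) \qquad\text{and}\qquad \|a\|^2\leq\alpha\Big(\gamma\ET_s+\frac1\gamma\Big) \, .$$
\end{lemma}
\begin{proof} Put $v=g(s,\cdot)$ and $\lambda=\sqrt{\eta\pi(s)}$, and define $p,\theta\in\cE$ by
$$ p(x,y)=\sqrt{c(x,y)}\,v(x) \, ,\qquad \theta(x,y)=\sqrt{c(x,y)}\,(v(x)-v(y)) \, .$$
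Then $\theta=\sqrt{2R_s}\,\varphi_s$ is antisymmetric, $p^-=\theta/2$ and $\|p\|^2=R_s\ET_s$.

Since $p=\sum_{x\in U}v(x)\sqrt{\pi(x)}\,\psi_x$ and $v(s)=R_s$, the vector $(\lambda R_s,p)$ is in the range of $\Pi$. For $x\in U$ we have $\langle\psi_x,\theta\rangle=-\Delta v(x)/\sqrt{\pi(x)}={\bf 1}_{\{x=s\}}/\sqrt{\pi(s)}$, so the vector $(-1/\lambda,\theta)$ is in the kernel of $\Pi$. As $2\gamma\lambda R_s=\rho/\lambda$, we get
$$ A_{s,\eta}\Big(\frac{\rho+1}{\lambda},\;2\gamma p-\theta,\;0\Big)=\Big(\frac{\rho-1}{\lambda},\;2\gamma p+\theta,\;0\Big) \, .$$
The vectors $2\gamma p\pm\theta$ have the same symmetric part, and their antisymmetric parts are $(\gamma\pm1)\theta$. Therefore
$$ B_\gamma\Big(\frac{\rho-1}{\lambda},\;2\gamma p+\theta,\;0\Big)=\Big(\frac{\rho-1}{\lambda},\;2\gamma p-\theta,\;2\sqrt\gamma\,\theta\Big) \, .$$
Multiply by $J=\lambda/(1+\rho)$ and note that $J^2=\alpha/(8\gamma R_s)$. This gives the required identity with $a=J(2\gamma p-\theta)$. Finally $\langle p,\theta\rangle=\|\theta\|^2/2\geq 0$, so
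$$ \|a\|^2\leq J^2\big(4\gamma^2R_s\ET_s+2R_s\big)=\alpha\Big(\frac{\gamma\ET_s}{2}+\frac{1}{4\gamma}\Big) \, ,$$
which proves the lemma.
\end{proof}

We think of Lemma~\ref{lem:attempt} as an attempt to move which succeeds with probability $\alpha$. This probability is large only when $\rho$ is of order $1$, and we do not know $\pi(s)R_s$. However, the bound on $\|a\|^2$ is also proportional to $\alpha$, so we can afford to cycle through $L$ values of $\eta$.

\subsection{Proof of Proposition~\ref{prop:simulation}} A {\bf history} is a finite word $\omega$ in the alphabet $\{\bot\}\cup(V\times V)$, where the letter $\bot$ records a failed attempt. Let $i(\omega)$ be the number of letters of $\omega$ other than $\bot$. Let $s(\omega)$ be the first coordinate of the last such letter, or $o$ if there is none. Let $\ell(\omega)\in\{0,\ldots,L-1\}$ be the length $|\omega|$ modulo $L$, and set
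$$ \gamma(\omega)=\gamma_{i(\omega)} \, ,\qquad \eta(\omega)=\frac{2^{-\ell(\omega)}}{2\gamma(\omega)} \, .$$
When $s(\omega)\in U$, denote by $\rho_\omega,\alpha_\omega,a_\omega$ the quantities of Lemma~\ref{lem:attempt} for $s(\omega),\gamma(\omega),\eta(\omega)$. In particular $\rho_\omega=2^{-\ell(\omega)}\pi(s(\omega))R_{s(\omega)}$. Define real amplitudes by $\beta(\emptyset)=1$ and
$$ \beta(\omega\bot)=\beta(\omega)\,\frac{\rho_\omega-1}{\rho_\omega+1} \, ,\qquad \beta\big(\omega(x,y)\big)=\beta(\omega)\sqrt{\alpha_\omega}\,\varphi_{s(\omega)}(x,y) $$
when $s(\omega)\in U$. When $s(\omega)\in M$, all one-letter extensions of $\omega$ get amplitude $0$.

These amplitudes describe a growing random history. While $s(\omega)\in U$, it appends $\bot$ with probability $1-\alpha_\omega$, and otherwise appends a pair drawn from $\varphi_{s(\omega)}^2$. It stops when $s(\omega)\in M$. The probability that it passes through $\omega$ is $\beta(\omega)^2$. Since $1\leq\pi(s)R_s<2^L$, among any $L$ consecutive attempts from the same vertex $s$ there is one with $\rho\in[1,2)$, and so with $\alpha\geq 8/9$. Hence, conditionally on the past, each move takes at most $9L/8\leq 2L$ attempts in expectation. The law of the pair drawn in a successful attempt depends only on $s$, so the successive values of $s$ form the elfs process started at $o$.

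In particular, by \eqref{eq:Lambda} the expected final length of the history is at most $\Lambda$. Moreover, $\beta(\omega)^2\alpha_\omega$ is the probability that a successful attempt is made at $\omega$, so Lemma~\ref{lem:attempt} gives
\begin{equation}\label{eq:catalyst} \sum_{\omega\,:\,s(\omega)\in U}\beta(\omega)^2\big(1+\|a_\omega\|^2\big)\leq 2L\,\EHT_o+\E_o\sum_{i<\zeta}\Big(\gamma_i\ET_{Y_i}+\frac1{\gamma_i}\Big)\leq\Lambda \, .\end{equation}

Put $T=\lceil 2\Lambda/\e\rceil$ and from now on consider only histories of length at most $T$. Call $\omega$ {\bf terminal} if $s(\omega)\in M$ or $|\omega|=T$, and {\bf active} otherwise. The numbers $\beta(\omega)^2$ form a probability measure on terminal histories. By Markov's inequality, under this measure the law of $s(\omega)$ is within $\e/2$ of the law of $Y_\zeta$, that is, of the harmonic measure.

We now describe the algorithm, following the conversion of transducers to algorithms in \cite{BJY}. Put $K=\lceil 16\Lambda/\e^2\rceil$. The Hilbert space is the orthogonal sum of a copy $\cK_\omega=\C\oplus\cE_\omega\oplus\cE'_\omega$ of $\cK$ for each history $\omega$, and of the span of further orthonormal vectors $\ket{k}$ and $\ket{k,\omega}$, where $1\leq k\leq K$. We write $\ket\omega$ for the vector $\ket{\mathrm{in}}$ of $\cK_\omega$ and regard $a_\omega$ as an element of $\cE_\omega$. The algorithm starts in the state $K^{-1/2}\sum_k\ket k$ and performs $K$ rounds. Round $k$ consists of four operations.
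\begin{enumerate}
\item Exchange $\ket k$ and $\ket\emptyset$.
\item Apply $B_{\gamma(\omega)}A_{s(\omega),\eta(\omega)}$ in each $\cK_\omega$.
\item For each $\omega$ with $|\omega|<T$, send $\ket\omega$ to $\ket{\omega\bot}$ and send the basis vector of $\cE'_\omega$ indexed by $(x,y)$ to $\ket{\omega(x,y)}$. This is an injective map between basis vectors. We extend it once and for all to a permutation of the basis which fixes the basis vectors of every $\cE_\omega$ and all vectors $\ket{k'}$ and $\ket{k',\omega}$.
\item For each terminal $\omega$, exchange $\ket\omega$ and $\ket{k,\omega}$.
\end{enumerate}
At the end it measures in the standard basis. It outputs $s(\omega)$ if the outcome is of the form $\ket{k,\omega}$, and $o$ otherwise. The second operation takes four steps, with $\omega$ serving as a control, the fourth takes two, and the others take none. So the algorithm makes $6K=O(\Lambda/\e^2)$ steps.

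To analyze it, consider the catalyst
$$ z=\sum_{\omega\text{ active},\ \omega\neq\emptyset}\beta(\omega)\ket\omega+\sum_{\omega\text{ active}}\beta(\omega)a_\omega \, ,$$
which by \eqref{eq:catalyst} satisfies $\|z\|^2\leq\Lambda$. The first operation of round $k$ maps $\ket k+z$ to $\sum_{\omega\text{ active}}\beta(\omega)(\ket\omega+a_\omega)$. By Lemma~\ref{lem:attempt} and the definition of $\beta$, the next two operations map this vector to
$$ \sum_{\omega\neq\emptyset}\beta(\omega)\ket\omega+\sum_{\omega\text{ active}}\beta(\omega)a_\omega=\sum_{\omega\text{ terminal}}\beta(\omega)\ket\omega+z \, .$$
Hence round $k$ maps $\ket k+z$ to $\chi_k+z$, where $\chi_k=\sum_{\omega\text{ terminal}}\beta(\omega)\ket{k,\omega}$. It also fixes $\ket{k'}$ and $\chi_{k'}$ for all $k'\neq k$. Consequently the product of the $K$ rounds maps
$$ \frac{1}{\sqrt K}\sum_k\ket k+\frac{z}{\sqrt K}\qquad\text{to}\qquad\frac{1}{\sqrt K}\sum_k\chi_k+\frac{z}{\sqrt K} \, .$$
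This product is unitary, so the actual final state is within $2\|z\|/\sqrt K\leq\e/2$ of the unit vector $K^{-1/2}\sum_k\chi_k$. Measuring the latter yields each terminal $\omega$ with probability $\beta(\omega)^2$. The total variation distance between the laws obtained by measuring two unit vectors is at most the norm of their difference, so the total error is at most $\e$. \qed

\section{Proof of main theorem}

\noindent{\bf Proof of Theorem~\ref{thm:main}.} For $x\in U$ we have $H\geq\CT_x\geq 2\pi(x)R_x\geq 2$, so we may apply Proposition~\ref{prop:simulation} with $L=\lfloor\log_2H\rfloor+1$. Put $b=\lceil\sqrt H\rceil$ and
$$ \gamma_i=\min\Big(1,\frac{i+1}{b}\Big)=\frac1b\sum_{N=0}^{b-1}{\bf 1}_{\{N\leq i\}} \, .$$
We bound the three terms of \eqref{eq:Lambda}. By Corollary~\ref{cor:decay} the first is $2L\,\EHT_o\leq 8L\sqrt H$. For the second we use the Markov property at time $N$ together with \eqref{eq:etsum}, and then Corollary~\ref{cor:decay}:
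\begin{align*} \E_o\sum_{i<\zeta}\gamma_i\ET_{Y_i}&=\frac1b\sum_{N=0}^{b-1}\E_o\sum_{N\leq i<\zeta}\ET_{Y_i}\leq\frac2b\sum_{N=0}^{b-1}\E_o\HT_{Y_N}\\ &\leq\frac{4H}{b}\sum_{N=0}^{b-1}\frac{1}{N+2}\leq 4\sqrt H\log(b+1) \, .\end{align*}
For the third,
$$ \E_o\sum_{i<\zeta}\frac1{\gamma_i}\leq\sum_{i=0}^{b-1}\frac{b}{i+1}+\EHT_o\leq b(1+\log b)+4\sqrt H \, .$$
The sum of the three bounds depends only on $H$ and is $O(\sqrt H\log H)$. We take it as $\Lambda$, and the theorem follows. \qed \\

\noindent{\bf Proof of Corollary~\ref{cor:lattice}.} Put $\ell=\sqrt{2h/\e}$ and let $U'$ be the set of points of $U$ at Euclidean distance less than $\ell$ from $o$. If $\{X_t\}$ is the simple random walk from $o$, then $|X_t-o|^2-t$ is a martingale. Stopping it upon exiting $U'$ shows that the exit points from $U'$ and from $U$ differ with probability at most $h/\ell^2=\e/2$.

Apply Theorem~\ref{thm:main} with error $\e/2$ to the box of radius $\lceil\ell\rceil+1$ around $o$, with all vertices outside $U'$ as sinks. The sum of the degrees is $O(\ell^d)$. By Rayleigh monotonicity, for $x\in U'$ the resistance $R_x$ is at most the resistance in $\Z^d$ from $x$ to the points at distance at least $2\ell$ from $x$. This is $O(\log\ell)$ when $d=2$ and $O(1)$ when $d=3$, see \cite[Chapter 2]{LP}. We may thus take $H=O(h\log h)$ and $H=O(h^{3/2})$, respectively. \qed

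\section{The electric hitting time of simple graphs}

Throughout this section all edges have unit weight and $n=|V|$.

\subsection{The upper bound} Corollary~\ref{cor:visits} with singleton parts already gives $\EHT_o=O(\sqrt{n\log n})$. To remove the logarithm for regular graphs we need to know that few parts suffice at scales above $1/\dmin$. The reason is that the lower bounds \eqref{eq:nw} nearly exhaust the sum \eqref{eq:foster}. This comparison is due to Coppersmith, Feige and Shearer \cite{CFS}; see also \cite[Section 3]{NP}.

\begin{lemma}\label{lem:cover} In the resistance metric, $V$ has diameter at most $3n/\dmin$, and for any $\delta>0$ it can be partitioned into at most $1+6n/(\delta\dmin)$ sets of diameter at most $\delta$.
\end{lemma}
\begin{proof} Call the difference between the two sides of \eqref{eq:nw} the excess of the edge $\{x,y\}$. Excesses are non-negative, and by \eqref{eq:foster} their sum is
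$$ n-1-\sum_x\frac{\deg(x)}{\deg(x)+1}\leq\frac{n}{\dmin} \, .$$
So the effective resistances across the edges of any spanning tree add up to at most $2n/\dmin+n/\dmin$, which bounds the diameter. Now tour such a tree, crossing each edge twice, and give each edge length equal to the effective resistance across it. Let $t(x)\in[0,6n/\dmin]$ be the length travelled until the first visit to $x$. By the triangle inequality $\Reff(x\lr y)\leq|t(x)-t(y)|$, so we may partition $V$ according to the value of $\lfloor t(x)/\delta\rfloor$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:eht}, part (1).} For $j\in\Z$ put $r_j=2^j/\dmin$ and
$$ U_j=\{x\in U: r_j/2<R_x\leq r_j\} \, .$$
We have $1/\dmax\leq R_x\leq 3n/\dmin$ by \eqref{eq:basic} and Lemma~\ref{lem:cover}. Hence $U_j$ is empty unless $\dmin/\dmax\leq 2^j\leq 6n$.

At most $\log_2(2\dmax/\dmin)$ of the sets $U_j$ with $j\leq 0$ are non-empty. We partition them into singletons. By Corollary~\ref{cor:visits} and the Cauchy--Schwarz inequality, the expected number of visits to their union is at most
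$$ 16\sum_{j\leq 0}\sqrt{|U_j|}\leq 16\sqrt{n\log_2(2\dmax/\dmin)} \, .$$
If $j\geq 1$ and $U_j$ is non-empty, then Lemma~\ref{lem:cover} with $\delta=r_j/4$ partitions it into at most $1+24n2^{-j}\leq 30n2^{-j}$ parts. By Corollary~\ref{cor:visits} these sets contribute at most $16\sum_{j\geq1}\sqrt{30n2^{-j}}=O(\sqrt n)$ visits in expectation. \qed \\

\noindent{\bf Proof of Corollary~\ref{cor:simple}.} By \eqref{eq:ehtht} and the bound just proved, $\EHT_o$ is at most $m=\min\big(2h,\,C\sqrt{n\log(2n)}\big)$. Since $\pi(x)R_x\leq n^2$, we may apply Proposition~\ref{prop:simulation} with $L=O(\log n)$. Take $\gamma_i=\sqrt{m/h}$ for all $i$. By \eqref{eq:etsum}, condition \eqref{eq:Lambda} holds with $\Lambda=2Lm+3\sqrt{mh}$. This is $O(\sqrt{mh}\log n)$ because $m\leq 2h$. \qed \\

Up to logarithmic factors, the simulation of \cite{ARZ} could replace Proposition~\ref{prop:simulation} in the last proof.

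\subsection{The lower bound} The example is a chain of $k$ expanders of equal size whose degrees roughly double from one to the next. The elfs process needs order $\sqrt{n/k}$ moves per expander. \\

\noindent{\bf Proof of Theorem~\ref{thm:eht}, part (2).} Put $k=\min(\lfloor\log_2\kappa\rfloor-1,\lfloor\log_8n\rfloor)$, so that $k\geq 1$ and $k\geq\frac16\log_2\kappa$. Let $q$ be the largest power of $2$ with $(k+1)q^2\leq n$. Then $q\geq 2^k$, since $(k+1)4^k\leq 8^k\leq n$, and $q^2\geq n/(8k)$.

Let $V_0,\ldots,V_k$ be disjoint copies of the plane $\mathbb F_q^2$ over the field with $q$ elements. Let $M$ consist of $V_k$ and $n-(k+1)q^2$ additional vertices, and place on $M$ any connected simple $q$-regular graph, such as a power of a cycle. For each $0\leq j<k$ add two kinds of edges.
\begin{itemize}
\item Choose $2^j+1$ of the $q+1$ lines through the origin, and join two distinct points of $V_j$ if their difference lies on one of them.
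\item Join $V_j$ to $V_{j+1}$ by any simple $2^j$-regular bipartite graph.
\end{itemize}
The resulting graph is simple and connected. For $j<k$ the degrees in $V_j$ lie in $[q,3\cdot2^jq]$, and the degrees in $M$ lie in $[q,2q]$. Thus $\dmax/\dmin\leq 2^{k+1}\leq\kappa$.

The additive characters of $\mathbb F_q^2$ diagonalize the Laplacian of the graph induced on $V_j$, for $j<k$. The eigenvalue of a character is $q$ times the number of chosen lines on which it is non-constant. Two distinct lines span the plane, so a non-trivial character is constant on at most one of them. Hence this induced graph has spectral gap at least $2^jq$.

Put $t_j=q^{-2}\sum_{l=j}^{k-1}2^{-l}$, so that $2^{-j}\leq q^2t_j\leq 2\cdot2^{-j}$ for $j<k$. For fixed $j<k$, consider the function which equals $t_{\max(i,j)}$ on $V_i$ and vanishes on $M$. Applying $\Delta$ to it gives $-q^{-2}$ on $V_j$ and $0$ elsewhere on $U$, so it equals $q^{-2}\sum_{x\in V_j}g(\cdot,x)$. In other words, for $s\in V_i$ the average of $g(s,\cdot)$ over $V_j$ is $t_{\max(i,j)}$.

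We now test the elfs process against the function
$$ f(s)=\sum_{j=0}^{k-1}2^jq\sum_{x\in V_j}g(s,x) \, ,$$
which vanishes on $M$. Let $s\in V_i$ with $i<k$. By \eqref{eq:drift},
\begin{align*} 2R_s\big(f(s)-\E_sf(Y_1)\big)&=\sum_{j=0}^{k-1}2^jq\sum_{x\in V_j}g(s,x)^2\\ &=\sum_{j=0}^{k-1}2^jq\sum_{x\in V_j}\big(g(s,x)-t_{\max(i,j)}\big)^2+\sum_{j=0}^{k-1}2^jq^3\,t_{\max(i,j)}^2 \, .\end{align*}
By the bound on the spectral gaps, the first sum in the last line is at most the energy of $g(s,\cdot)$, which is $R_s$. The second is at most
$$ \frac4q\sum_{j\geq0}2^j4^{-\max(i,j)}\leq\frac{12}{2^iq}\leq\frac{36}{\deg(s)}\leq 36R_s \, .$$
Hence $f(s)-\E_sf(Y_1)\leq 19$ for all $s\in U$, and summing up to time $\zeta$ gives $f(o)\leq 19\,\EHT_o$. On the other hand, for $o\in V_0$,
$$ f(o)=\sum_{j=0}^{k-1}2^jq^3t_j\geq kq\geq\sqrt{kn/8} \, .$$
Since $k\geq\frac16\log_2\kappa$, the proof is complete. \qed

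\section{Concluding remarks and open problems}

\subsection{Dependence on the starting vertex}\label{sec:start} The proof of Theorem~\ref{thm:main} gains from letting $\gamma_i$ depend on $i$, as the following example shows. Glue two complete graphs on $n$ vertices at the vertex $o$, and place $\lfloor\sqrt n\rfloor$ sinks in the first. All resistances are at most $4/n$, so we may take $H=8n$. A current from the first graph to $M$ does not enter the second. Thus the elfs process is that of the complete graph, and $\EHT_o$ is of order $\sqrt n$. Furthermore $g(o,\cdot)=R_o$ on the second graph, so $\HT_o$ is of order $n$. Here $\sqrt{\EHT_o\HT_o}$ is of order $n^{3/4}$, while Theorem~\ref{thm:main} uses $O(\sqrt n\log n)$ steps for fixed $\e$.

Theorem~\ref{thm:main} matches the search bounds of \cite{Piddock,AGJ}, up to logarithms, for the worst starting vertex. Those bounds involve only $\CT_o$, whereas Lemma~\ref{lem:decay} needs a bound on the resistance at every vertex that the elfs process may visit. \\

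\noindent{\bf Question.} Can the harmonic measure from $o$ be sampled with constant error in $\widetilde O(\sqrt{\CT_o})$ steps on every network? Can the logarithm in Theorem~\ref{thm:main} be removed?

\subsection{Memory} We have counted only steps. Like the algorithm of \cite{ARZ}, ours keeps the whole history of the elfs process, which takes $O(\e^{-1}\sqrt H\log H\log|V|)$ qubits. It is asked in \cite{ARZ} whether such storage can be avoided. In our setting the question takes the following form. \\

\noindent{\bf Question.} Does Theorem~\ref{thm:main} hold, up to logarithmic factors, for an algorithm whose number of qubits is polylogarithmic in $|V|$, $H$ and $1/\e$?

\end{document}
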